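# A Mavlyutov–Broer vanishing theorem for arbitrary reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mavlyutov proved that, for a semiample divisor $D$ on a complete simplicial toric variety, $H^q(X,\Omega^{[p]}_X(D))=0$ unless $0\le p-q\le\kappa(D)$. We remove the toric hypothesis. If a connected reductive group acts with complexity $c$ on a complete variety with quotient singularities, these groups vanish unless $-c\le p-q\le \kappa(D)+c$. Both bounds are sharp, and the lower bound only needs $D$ to be nef. In particular, Mavlyutov's theorem holds unchanged for spherical varieties with quotient singularities. The result contains Broer's theorem for flag varieties and improves Brion's bound for log homogeneous varieties to the optimal one.

## 1. Introduction

We work over $\mathbb C$, and varieties are irreducible. Throughout, $G$ is a connected reductive group with maximal torus and Borel subgroup $T\subset B$. The *complexity* of a $G$-variety $X$ is
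$$c(X)=\operatorname{trdeg}\mathbb C(X)^B,$$
the codimension of a general $B$-orbit. Normal $G$-varieties of complexity $0$ are called *spherical*. They include toric varieties, flag varieties, and normal equivariant compactifications of reductive groups and symmetric spaces.

For a Weil divisor $D$ on a normal variety, put $\Omega_X^{[p]}(D)=(\Omega^p_X\otimes\mathcal O_X(D))^{**}$. On a variety with quotient singularities every Weil divisor is $\mathbb Q$-Cartier. We write $\kappa$ for the Iitaka dimension.

### Previously known results

* **Toric varieties.** Let $X$ be complete, simplicial and toric, and let $D$ be a nef (equivalently, semiample) Cartier divisor. Mavlyutov proved that $H^q(X,\Omega^{[p]}_X(D))=0$ if $q>p$ or $p>q+\kappa(D)$ [Ma, Thm. 2.4], [CLS, Thm. 9.3.3]. Fujino's multiplication maps [Fu] extend this to Weil divisors; see [Gi, §5].
* **Flag varieties.** Broer proved that $H^q(X,\Omega^p_X\otimes L)=0$ for $q>p$ and $L$ nef [Bro].
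* **Log homogeneous varieties.** These are smooth complete varieties with a normal crossing boundary whose logarithmic tangent bundle is globally generated. Let $a$ be the dimension of the Albanese variety and $r$ the codimension of a closed boundary stratum. Brion [Bri3] proved that $H^q(X,\Omega^p_X\otimes L)=0$ for $q>p+a+r$ if $L$ is nef, and for $q>p$ if $L$ is ample. A toric variety has $r=\dim X$, so this does not contain Mavlyutov's theorem.

For the classical cases $p=0$ and $D=0$, see [Bri1], [Ti, §31] and [CL].

### New results

**Theorem A.** *Let $X$ be a complete $G$-variety with quotient singularities and complexity $c$. Let $D$ be any Weil divisor on $X$.*

1. *If $D$ is nef, then $H^q(X,\Omega_X^{[p]}(D))=0$ for $q>p+c$.*
2. *If $D$ is semiample, this group also vanishes for $p>q+c+\kappa(D)$.*
3. *More generally, let $M$ be a semiample $\mathbb Q$-divisor. If $D+M$ is nef, the group vanishes for $q>p+c+\kappa(M)$. If $M-D$ is nef, it vanishes for $p>q+c+\kappa(M)$.*

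Mavlyutov's theorem is the case $G=T$, $c=0$ of (1) and (2). We deduce Theorem A from a logarithmic statement with a fractional boundary.

**Theorem B.** *Let $X$ be a smooth projective $G$-variety, $E=\sum E_i$ a $G$-stable simple normal crossing divisor, and $L$ a line bundle. Suppose that $L+\sum\delta_iE_i$ is nef for some rational numbers $0\le\delta_i<1$. Then*
$$H^q\big(X,\Omega^p_X(\log E)\otimes L\big)=0\qquad\text{for } q>p+c(X).$$

**Corollary C.**

1. *If $X$ is log homogeneous and $L$ is nef, then $H^q(X,\Omega^p_X\otimes L)=0$ for $q>p+a$. For every such $X$, the constant $a$ is optimal.*
2. *Let $X$ be a complete $G$-variety with arbitrary singularities, and let $I\Omega^p_X=\operatorname{gr}^F_{-p}\operatorname{DR}(IC_X)[p-\dim X]$ be its intersection Du Bois complex. For a nef line bundle $L$, the group $\mathbb H^q(X,I\Omega_X^p\otimes L)$ vanishes for $q>p+c(X)$. If $L$ is semiample, it also vanishes for $p>q+c(X)+\kappa(L)$.*
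3. *If $\mathcal V$ is a nef equivariant vector bundle on a smooth complete $G$-variety $X$, then $H^q(X,\Omega^p_X\otimes\mathcal V)=0$ for $q\ge p+c(X)+\operatorname{rk}\mathcal V$.*
4. *Let $X$ be smooth, complete and spherical, and let $L$ be nef. Let $\mathcal Z\subset X\times\mathfrak g$ be the zero scheme of the universal vector field $(x,\xi)\mapsto\xi_x$. Then $H^i(\mathcal Z,L)=0$ for $i>0$, and*
$$H^q(X,\Omega^p_X\otimes L)\cong \operatorname{Tor}^{\mathbb C[\mathfrak g]}_{p-q}\big(H^0(\mathcal Z,L),\mathbb C\big)_p,$$
*where the last index is the polynomial degree.*

To my knowledge, Theorems A and B are new already for smooth spherical varieties and for torus actions of positive complexity. Mavlyutov obtains his vanishing from an explicit formula for the cohomology. We do not claim a closed formula outside the toric case; Corollary C(4) is a homological substitute.

### Method

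We use Teleman's computation of cohomology supported on Kirwan–Ness strata [Te]. Teleman applied it to equivariant differential forms, and Torres [To] used it to prove Bott vanishing for certain GIT quotients. This method sees only the $G$-invariant cohomology of the *equivariant* forms.

We first show that, for a nef twist, each stratum contributes only in degrees at most $p$ plus the dimension of an associated quotient. We apply this on $X\times G/B$ (the usual shifting trick), where a theorem of Vinberg bounds all these dimensions by $c(X)$. An induction on $p$ then passes from equivariant to ordinary forms, and from invariants to all isotypic components. The theorems of Mavlyutov and Broer are not used.

## 2. Quoted tools

We may replace $G$ by a finite cover without changing complexities. We therefore assume that every line bundle on a normal $G$-variety can be linearized [KKLV].

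**Vinberg's theorem** ([Vi]; see also [Ti, Thm. 5.7]). *If $X_1$ is a $B$-stable irreducible subvariety of a $G$-variety $X$, then $\operatorname{trdeg}\mathbb C(X_1)^B\le c(X)$.*

Identify rational characters and cocharacters of $T$ by a Weyl-invariant rational inner product. Given a cocharacter $\lambda$, the word *weight* and subscripts such as $V_w$ and $V_{>0}$ refer to the action of $\lambda$. Let $G_\lambda$ be the centralizer of $\lambda$, let $P_\lambda$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\ge0}$, and put $\mathfrak u=\mathfrak g_{>0}$. The inner product makes $\lambda$ a rational character of $G_\lambda$.

**The Kirwan–Ness stratification** ([Ki, §§12–13]; see [Te, §1] and [HL, §2.1]). *Let $Y$ be a smooth projective $G$-variety with an ample linearized line bundle $\mathcal A$. There is a partition of $Y$ into smooth irreducible $G$-stable strata $S_1,\dots,S_l$ such that each union $S_1\cup\dots\cup S_j$ is open. Each stratum $S$ comes with a cocharacter $\lambda$ of $T$, a component $\bar Z$ of $Y^\lambda$, and a rational number $s>0$, with the following properties.*

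* **(KN1)** *The $G_\lambda$-semistable locus $Z\subset\bar Z$, for $\mathcal A$ twisted by the rational character $s\lambda$, is nonempty. In particular, there is a good quotient $Z\to Q_S:=Z/\!/G_\lambda$.*
* **(KN2)** *The set $W=\{y:\lim_{t\to0}\lambda(t)y\in Z\}$ is a smooth $P_\lambda$-stable subvariety. The limit map $\phi:W\to Z$ is a bundle of affine spaces, equivariant through $P_\lambda\to G_\lambda$. For $z\in Z$ we have $T_zW=(T_zY)_{\ge0}$.*
* **(KN3)** *The map $G\times^{P_\lambda}W\to S$ is an isomorphism.*

The semistable locus of $Y$, if nonempty, is the stratum with $\lambda=0$ and $Z=W=S$.

For a stratum $S$, let $d$ be its codimension and $N$ its normal bundle. By (KN2) and (KN3), the infinitesimal action gives an exact sequence on $Z$:
$$0\to N^*|_Z\to(\Omega^1_Y|_Z)_{>0}\to(\mathfrak g^*)_{>0}\otimes\mathcal O_Z\to0. \tag{1}$$
Thus $N|_Z$ has strictly negative weights. Let $\eta\ge0$ be the weight of $\det N^*|_Z$.

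## 3. Two lemmas on strata

The first lemma is a version for nef bundles of part of [Te, Lemma 1.2].

**Lemma 1.** *Let $M$ and $A$ be linearized line bundles on $Y$, with $M$ nef and $A$ ample. For $k\gg0$, every stratum of the stratification defined by $M^k\otimes A$ satisfies $\operatorname{wt}(M|_Z)\le0$.*

*Proof.* For $x\in Y^T$, let $\mu_x$ and $\alpha_x$ be the characters of $T$ on the fibres $M_x$ and $A_x$. Only finitely many characters occur. Choose $C$ with $|\alpha_x|\le C$ for all $x$. Choose $\varepsilon>0$ such that the convex hull of any subset of $\{\mu_x\}$ either contains $0$ or has distance at least $\varepsilon$ from $0$. Take $k>C/\varepsilon$.

Fix a stratum. We first claim that
$$0\in\operatorname{conv}\{k\mu_x+\alpha_x+s\lambda:\ x\in\bar Z^T\}.$$
If not, some cocharacter $\nu$ with $Y^\nu=Y^T$ is negative on all these characters. By (KN1), a power of the twisted bundle has a $T$-invariant section $\sigma$ with $\sigma(y)\ne0$ for some $y\in\bar Z$. Then $\nu(t)\sigma(y)=\sigma(\nu(t)y)$ has a limit as $t\to0$. This forces the $\nu$-weight of the fibre at $\lim_{t\to0}\nu(t)y\in\bar Z^T$ to be nonnegative, a contradiction.

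Hence $-s\lambda=k\mu+\alpha$, where $\mu$ and $\alpha$ are convex combinations of the $\mu_x$ and the $\alpha_x$ with $x\in\bar Z^T$. Put $w=\operatorname{wt}(M|_Z)$. Since $\bar Z$ is connected, $(\mu_x,\lambda)=w$ for all $x\in\bar Z^T$, and so $(\mu,\lambda)=w$.

Suppose that $w>0$. Then the convex hull of these $\mu_x$ misses $0$, so $|\mu|\ge\varepsilon$. Therefore
$$-sw=k|\mu|^2+(\alpha,\mu)\ge|\mu|(k\varepsilon-C)>0,$$
a contradiction. ∎

The second lemma is the computation of [Te, §2], carried out for complexes and keeping track of the borderline weight $\eta$.

**Lemma 2.** *Let $S$ be a stratum, closed in a $G$-stable open set $V\subset Y$. Let $\mathcal F$ be a bounded complex of equivariant vector bundles on $V$, and let $e\in\mathbb Z$. Assume that*

* *$(\mathcal F|_Z)_w$ is exact for $w>\eta$;*
* *$(\mathcal F|_Z)_\eta$ has cohomology sheaves only in degrees $\le e$.*

*Then $\mathbb H^i_S(V,\mathcal F)^G=0$ for $i>d+e+\dim Q_S$.*

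*Proof.* The only nonzero local cohomology sheaf of $\mathcal O_V$ along $S$ is $\mathcal H^d_S(\mathcal O_V)$. It has an exhaustive increasing equivariant filtration with quotients $\det N\otimes\operatorname{Sym}^kN$, for $k\ge0$. Cohomology commutes with filtered colimits, and taking $G$-invariants is exact. So it suffices to prove, for each $k$, that the complex
$$\mathcal C=\mathcal F|_S\otimes\det N\otimes\operatorname{Sym}^kN$$
satisfies $\mathbb H^j(S,\mathcal C)^G=0$ for $j>e+\dim Q_S$.

The weights of $\det N\otimes\operatorname{Sym}^kN$ on $Z$ are at most $-\eta$. Hence $(\mathcal C|_Z)_w$ is exact for $w>0$, and $(\mathcal C|_Z)_0$ has cohomology sheaves only in degrees $\le e$.

Let $I\subset\phi_*\mathcal O_W$ be the ideal of $Z$. By (KN2), $\phi_*\mathcal O_W$ has weights $\le0$, and $I$ is its part of negative weight. The $I$-adic filtration of $\phi_*(\mathcal C|_W)$ is therefore finite in each weight. Its quotients are the complexes $\mathcal C|_Z\otimes\operatorname{Sym}^m(I/I^2)$. For $m>0$, these are exact in all weights $\ge0$. Since $\phi$ is affine, we obtain
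$$\mathbb H^j(W,\mathcal C|_W)_{>0}=0,\qquad \mathbb H^j(W,\mathcal C|_W)_0\cong\mathbb H^j\big(Z,(\mathcal C|_Z)_0\big). \tag{2}$$
The isomorphism is $G_\lambda$-equivariant.

For a rational $P_\lambda$-module $U$, we have $H^r(G/P_\lambda,G\times^{P_\lambda}U)^G=H^r(\mathfrak u,U)^{G_\lambda}$. By (KN3), the invariant part of the Leray spectral sequence of $S\to G/P_\lambda$ thus reads
$$H^r\big(\mathfrak u,\mathbb H^j(W,\mathcal C|_W)\big)^{G_\lambda}\ \Longrightarrow\ \mathbb H^{r+j}(S,\mathcal C)^G$$
(compare [Te, (2.2)–(2.4)]). The left side is computed by the complex with terms
$$\Big({\textstyle\bigwedge^r}\mathfrak u^*\otimes\mathbb H^j(W,\mathcal C|_W)\Big)^{G_\lambda}.$$
Invariants have weight $0$, whereas $\mathfrak u^*$ has negative weights. By (2), the terms with $r>0$ vanish, and
$$\mathbb H^j(S,\mathcal C)^G\cong\mathbb H^j\big(Z,(\mathcal C|_Z)_0\big)^{G_\lambda}.$$

Finally, the quotient map $\rho:Z\to Q_S$ is affine and $G_\lambda$ is reductive. For any equivariant coherent sheaf $\mathcal M$ on $Z$, the group
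$$H^j(Z,\mathcal M)^{G_\lambda}=H^j\big(Q_S,(\rho_*\mathcal M)^{G_\lambda}\big)$$
therefore vanishes for $j>\dim Q_S$. Applying this to the cohomology sheaves of $(\mathcal C|_Z)_0$ finishes the proof. ∎

## 4. Vanishing for equivariant forms

For a map $u:\mathcal E\to\mathcal E'$ of vector bundles, let $K_p(u)$ be the Koszul complex
$${\textstyle\bigwedge^p}\mathcal E\to{\textstyle\bigwedge^{p-1}}\mathcal E\otimes\mathcal E'\to\dots\to\operatorname{Sym}^p\mathcal E',$$
placed in degrees $0,\dots,p$. Set $K_p(u)=0$ for $p<0$. We use two standard facts.

* $K_p(u\oplus u')=\bigoplus_jK_j(u)\otimes K_{p-j}(u')$.
* If $u$ is surjective, then $\bigwedge^p\ker u\to K_p(u)$ is a quasi-isomorphism.

The second follows from the first by splitting $u$ locally, because $K_j(\mathrm{id})$ is exact for $j>0$.

Let $Y$ be a smooth projective $G$-variety with a $G$-stable simple normal crossing divisor $E=\sum E_i$. Each $E_i$ is stable because $G$ is connected. The vector fields of $\mathfrak g$ are tangent to $E$, so contraction defines an equivariant map
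$$u:\Omega^1_Y(\log E)\to\mathfrak g^*\otimes\mathcal O_Y.$$
Let $m(Y)$ be the maximum of $\operatorname{trdeg}\mathbb C(S)^G$ over all $G$-stable irreducible subvarieties $S\subset Y$.

**Proposition 3.** *Let $L$ be a linearized line bundle on $Y$ such that $L+\sum\delta_iE_i$ is nef, with rational $0\le\delta_i<1$. Then*
$$\mathbb H^q\big(Y,K_p(u)\otimes L\big)^G=0\qquad\text{for } q>p+m(Y).$$

*Proof.* Linearize $\mathcal O(E_i)$ so that its canonical section is invariant. Choose a stratification by applying Lemma 1 to a positive integral multiple of $L+\sum\delta_iE_i$.

Fix a stratum $S$. Let $\ell$ and $w_i$ be the weights of $L|_Z$ and $\mathcal O(E_i)|_Z$. By our choice,
$$\ell+\sum_i\delta_iw_i\le0. \tag{3}$$
We will check the hypotheses of Lemma 2 for $\mathcal F=K_p(u)\otimes L$ and $e=p-d$.

Decompose $u|_Z=u_{>0}\oplus u_{\le0}$ by weights. The surjection in (1) factors through $u_{>0}$, so $u_{>0}$ is surjective. Its kernel $\mathcal R$ is a vector bundle on $Z$ with strictly positive weights. The two facts above give a weight-preserving quasi-isomorphism
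$$\mathcal F|_Z\ \simeq\ \bigoplus_j{\textstyle\bigwedge^j}\mathcal R\otimes K_{p-j}(u_{\le0})\otimes L|_Z. \tag{4}$$

To determine $\mathcal R$, take $z\in Z$ and put $J=\{i:z\in E_i\}$. For $i\notin J$ we have $w_i=0$, because the invariant section of $\mathcal O(E_i)$ is nonzero at $z$. Local coordinates show that the sequence of fibres
$$0\to\bigoplus_{i\in J}\mathcal O(-E_i)|_z\to\Omega^1_Y|_z\to\Omega^1_Y(\log E)|_z\xrightarrow{\ \mathrm{res}\ }\mathbb C^J\to0$$
is exact. It is $\lambda$-equivariant, with trivial action on $\mathbb C^J$. Taking positive weights and comparing with (1), we get
$$0\to\bigoplus_{w_i<0}\mathcal O(-E_i)|_z\to N^*|_z\to\mathcal R|_z\to0. \tag{5}$$
In particular, $\det\mathcal R$ has weight $\eta+\sum_{w_i<0}w_i$.

The complex $K_{p-j}(u_{\le0})$ has weights $\le0$. The weights of $\bigwedge^j\mathcal R$ are at most the weight of $\det\mathcal R$, with equality only if $j=\operatorname{rk}\mathcal R$. By (3), every weight on the right of (4) is therefore at most
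$$\eta+\sum_{w_i<0}w_i+\ell\ \le\ \eta+\sum_{w_i<0}(1-\delta_i)w_i-\sum_{w_i>0}\delta_iw_i\ \le\ \eta.$$
This is the first hypothesis of Lemma 2.

Suppose that the weight $\eta$ occurs in the $j$-th summand of (4). Since every $\delta_i<1$, no $w_i$ is negative. Hence $j=\operatorname{rk}\mathcal R=d$, by (5). That summand lies in degrees $\le p-d$, which gives the second hypothesis.

By Lemma 2, the invariant cohomology of $\mathcal F$ with supports in $S$ vanishes in degrees above
$$d+(p-d)+\dim Q_S=p+\dim Q_S.$$
The $P_\lambda$-invariant surjection $W\to Z\to Q_S$ extends by (KN3) to a $G$-invariant surjection $S\to Q_S$. Thus $\dim Q_S\le m(Y)$. Adding the strata one at a time and using the long exact sequences of cohomology with supports proves the proposition. ∎

## 5. Proof of Theorem B

Put $F=G/B$, so that $c(F)=0$. We first show that, for the diagonal action,
$$m(X\times F)\le c(X). \tag{6}$$
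A $G$-stable irreducible subvariety $S\subset X\times F$ has the form $G\times^BX_1$, where $X_1\subset X$ is its fibre over the base point of $F$. This fibre is $B$-stable, and it is irreducible because $B$ is connected. Since $\mathbb C(S)^G=\mathbb C(X_1)^B$, Vinberg's theorem gives (6).

We now prove Theorem B by induction on $p\ge0$, simultaneously for all $(X,E,L)$. Assume it holds for all smaller values of $p$; for $p=0$ this assumption is empty. Write $c=c(X)$, linearize $L$, and let $q>p+c$.

Let $V$ be any irreducible $G$-module. By the Borel–Weil theorem, $V=H^0(F,L')$ for a globally generated linearized line bundle $L'$. On $Y=X\times F$, put
$$E_Y=E\times F,\qquad L_Y=L\boxtimes L',\qquad \mathcal G^j=\Omega^j_Y(\log E_Y)\otimes L_Y.$$
The divisor $L_Y+\sum\delta_i(E_i\times F)$ is nef. Proposition 3 and (6) give
$$\mathbb H^q\big(Y,K_p(u)\otimes L_Y\big)^G=0. \tag{7}$$

We have
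$$\mathcal G^j=\bigoplus_{j'+j''=j}\big(\Omega_X^{j'}(\log E)\otimes L\big)\boxtimes\big(\Omega_F^{j''}\otimes L'\big).$$
The induction hypothesis for both $X$ and $F$, together with the Künneth formula, gives
$$H^i(Y,\mathcal G^j)=0\qquad\text{for } j<p \text{ and } i>j+c. \tag{8}$$

Consider the exact sequence of complexes
$$0\to K'\to K_p(u)\otimes L_Y\to\mathcal G^p\to0,$$
where $K'$ has the term $\mathcal G^{p-k}\otimes\operatorname{Sym}^k\mathfrak g^*$ in degree $k$, for $1\le k\le p$. For these $k$ we have $q+1-k>(p-k)+c$, so $H^{q+1-k}(Y,\mathcal G^{p-k})=0$ by (8). Hence $\mathbb H^{q+1}(Y,K')=0$. Together with (7), this gives $H^q(Y,\mathcal G^p)^G=0$.

By the Künneth formula, $H^q(Y,\mathcal G^p)^G$ has the direct summand
$$\big(H^q(X,\Omega^p_X(\log E)\otimes L)\otimes V\big)^G.$$
So this summand vanishes for every irreducible $V$. As $G$ is reductive, $H^q(X,\Omega^p_X(\log E)\otimes L)=0$. ∎

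## 6. Proof of Theorem A

Let $n=\dim X$. Analytically locally, $X$ is a quotient $\tau:U\to U/\Gamma$, with $U$ smooth and $\Gamma$ finite. By the Chevalley–Shephard–Todd theorem, we may assume that $\tau$ is étale in codimension one. Then $\tau^*D$ is an integral divisor, and reflexivity gives
$$\Omega^{[p]}_X(D)=\big(\tau_*\Omega^p_U(\tau^*D)\big)^\Gamma.$$
In particular, these sheaves are maximal Cohen–Macaulay. The wedge product on the smooth locus therefore induces
$$R\mathcal Hom\big(\Omega^{[n-p]}_X(-D),\omega_X\big)\cong\Omega^{[p]}_X(D). \tag{9}$$

By the equivariant Chow lemma [Su, Thm. 2] and functorial resolution [Ko, Ch. 3], there is an equivariant birational morphism $\pi:\tilde X\to X$ such that $\tilde X$ is smooth and projective and the exceptional prime divisors form a simple normal crossing divisor. We have $c(\tilde X)=c$.

Let $E$ be the support of the fractional part of $\pi^*D$. Its components are exceptional, so $E$ is $G$-stable and has simple normal crossings. Put
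$$\mathcal B=\Omega^p_{\tilde X}(\log E)(\lfloor\pi^*D\rfloor),\qquad \mathcal B'=\Omega^{n-p}_{\tilde X}(\log E)(\lfloor-\pi^*D\rfloor).$$

**Lemma 4.** *The sheaf $\Omega^{[p]}_X(D)$ is a direct summand of $R\pi_*\mathcal B$.*

*Proof.* We first show that pulling back rational forms gives a map $\Omega_X^{[p]}(D)\to\pi_*\mathcal B$. Since $\mathcal B$ is locally free, it suffices to check this at a general point of each prime divisor $\Theta\subset\tilde X$.

Let $b$ be the coefficient of $\Theta$ in $\pi^*D$. Choose local coordinates $t,x_2,\dots,x_n$ with $\Theta=\{t=0\}$. Write the pullback of a local section of $\Omega_X^{[p]}(D)$ as
$$\alpha=\sum_I f_I\,dx_I+\sum_J g_J\,\frac{dt}t\wedge dx_J.$$
Over a general point of $\Theta$, the normalized main component of $\tilde X\times_XU$ is locally a cover $t=v^k$. On $U$, our section is a holomorphic form divided by an equation of $\tau^*D$. That equation has order $kb$ along $v=0$. Since $dt/t=k\,dv/v$, we get
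$$\operatorname{ord}_\Theta f_I\ge-b,\qquad \operatorname{ord}_\Theta g_J>-b.$$
These orders are integers. If $b\in\mathbb Z$, then $t^b\alpha$ is regular. If $b\notin\mathbb Z$, then $\Theta\subset E$ and $t^{\lfloor b\rfloor}\alpha$ is logarithmic. In both cases $\alpha$ is a section of $\mathcal B$.

We thus have a map $\Omega^{[p]}_X(D)\to R\pi_*\mathcal B$, and likewise a map $\Omega^{[n-p]}_X(-D)\to R\pi_*\mathcal B'$. Because $\lfloor\pi^*D\rfloor+\lfloor-\pi^*D\rfloor=-E$, the wedge product identifies $\mathcal B$ with $\mathcal Hom(\mathcal B',\omega_{\tilde X})$. Dualizing the second map by Grothendieck duality and (9), we obtain
$$\Omega^{[p]}_X(D)\to R\pi_*\mathcal B\cong R\mathcal Hom(R\pi_*\mathcal B',\omega_X)\to\Omega^{[p]}_X(D).$$
The composite is the identity on a dense open set where $\pi$ is an isomorphism. The sheaf is torsion-free, so the composite is the identity everywhere. ∎

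**Part (1).** If $D$ is nef, then so is $\pi^*D=\lfloor\pi^*D\rfloor+\{\pi^*D\}$. Theorem B gives $H^q(\tilde X,\mathcal B)=0$ for $q>p+c$. Now apply Lemma 4.

**Part (3).** Suppose that $D+M$ is nef, and put $\kappa=\kappa(M)$. Choose $r\ge1$ such that $rM$ is Cartier and base point free. The associated morphism has image of dimension $\kappa$, so $\kappa+1$ general sections of $\mathcal O(rM)$ have no common zero. Their Koszul complex is locally split exact. Tensoring it with $\Omega^{[p]}_X(D)$ gives an exact sequence
$$0\to\Omega^{[p]}_X(D)\to\mathcal C^0\to\dots\to\mathcal C^\kappa\to0,$$
where $\mathcal C^j$ is a direct sum of copies of $\Omega^{[p]}_X(D+(j+1)rM)$.

Each divisor $D+(j+1)rM$ is nef. By part (1), no $\mathcal C^j$ has cohomology above degree $p+c$. Hence $H^q(X,\Omega^{[p]}_X(D))=0$ for $q>p+c+\kappa$.

If instead $M-D$ is nef, apply this result to $-D$ and use Serre duality, which by (9) reads
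$$H^q\big(X,\Omega^{[p]}_X(D)\big)^*\cong H^{n-q}\big(X,\Omega^{[n-p]}_X(-D)\big).$$

**Part (2).** This is the second assertion of (3) with $M=D$. ∎

## 7. Proof of Corollary C

**(1)** By [Bri2, Prop. 2.4.1 and Thm. 3.2.1], the Albanese map $\alpha:X\to A$ is a homogeneous fibration whose fibres are smooth complete spherical varieties. The bundle $\Omega^p_X$ has a filtration whose quotients are direct sums of bundles $\Omega^k_{X/A}$ with $k\le p$.

Theorem A on the fibres, together with base change, gives $R^j\alpha_*(\Omega^k_{X/A}\otimes L)=0$ for $j>k$. The Leray spectral sequence gives the vanishing for $q>p+a$. Taking $k=0$ and $L=\mathcal O_X$ also gives $R\alpha_*\mathcal O_X=\mathcal O_A$. So $H^a(X,\mathcal O_X)\neq0$, and $a$ cannot be lowered.

**(2)** Choose an equivariant birational morphism $\pi:\tilde X\to X$ with $\tilde X$ smooth and projective. By Saito's direct image and decomposition theorems [Sa], $I\Omega^p_X$ is a direct summand of $R\pi_*\Omega^p_{\tilde X}$. Apply Theorem A to $\pi^*L$ and use the projection formula.

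**(3)** Let $\mathbb P=\mathbb P(\mathcal V)$ be the bundle of rank one quotients, on which $\mathcal O(1)$ is nef. A general $B$-orbit in $\mathbb P$ maps onto a general $B$-orbit in $X$, so $c(\mathbb P)\le c(X)+\operatorname{rk}\mathcal V-1$.

On a projective space, $\Omega^j(1)$ has no cohomology for $j>0$. This gives Le Potier's isomorphism
$$H^q(X,\Omega^p_X\otimes\mathcal V)\cong H^q(\mathbb P,\Omega^p_{\mathbb P}(1)).$$
Now apply Theorem A to $\mathbb P$.

**(4)** We use the Koszul duality argument of [Bro] and [Bri3]. A spherical variety has finitely many $G$-orbits. Over each orbit, $\mathcal Z$ has dimension $\dim\mathfrak g$. Thus $\mathcal Z$ has codimension $\dim X$ in $X\times\mathfrak g$, and the Koszul complex of the universal vector field resolves $\mathcal O_{\mathcal Z}$.

Put $R=\mathbb C[\mathfrak g]$. After twisting by $L$ and pushing forward to $X$, this complex has the term $\Omega^p_X\otimes L\otimes R(-p)$ in degree $-p$. By Theorem A, its hypercohomology vanishes in positive degrees. Hence $H^i(\mathcal Z,L)=0$ for $i>0$.

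Its Čech complex for a finite affine cover of $X$ is therefore a bounded complex of flat graded $R$-modules quasi-isomorphic to $H^0(\mathcal Z,L)$. Tensoring with $\mathbb C$ over $R$ kills the Koszul differential. The cohomology of the result, in degree $q-p$ and polynomial degree $p$, is $H^q(X,\Omega^p_X\otimes L)$. ∎

## 8. Sharpness

**Both bounds in Theorem A are attained.** Fix integers $c,k,m\ge0$ and an abelian variety $A$ of dimension $c$. The torus of $\mathbb P^k\times\mathbb P^m$ acts on $X=\mathbb P^k\times\mathbb P^m\times A$ with complexity $c$. Let $L$ be the pullback of $\mathcal O_{\mathbb P^k}(k+1)$, so that $\kappa(L)=k$. For $0\le j\le m$, the Künneth formula gives
$$H^{j+c}(X,\Omega^j_X\otimes L)\ne0,\qquad H^j(X,\Omega_X^{j+c+k}\otimes L)\neq0.$$

**Theorem B needs $\delta_i<1$.** Take $X=\mathbb P^1$ with its torus action, $E=0+\infty$ and $L=\mathcal O(-2)$. Then $L+E$ is nef, but $H^1(X,L)\ne0$.

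**Theorem A needs a hypothesis on singularities.** For a complete toric variety, $H^\bullet(X,\Omega_X^{[p]})$ is computed by a complex whose term in degree $q$ is $\bigoplus_{\operatorname{codim}\sigma=q}\bigwedge^p\sigma^\perp$ [Da, §12]. For the classical example of the fan over the faces of a cube, with $p=1$, the terms in degrees $1,2,3$ have dimensions $12,16,3$. Hence $H^2(X,\Omega^{[1]}_X)\ne0$.

So the vanishing for $q>p$ does not extend to all complete toric varieties, an extension asked about in the arXiv version of [Ma]. Corollary C(2) shows that it does extend when reflexive forms are replaced by $I\Omega^p_X$.
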